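\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\pO}{\partial\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lipl}{\operatorname{Lip}_{loc}}

\title[Sharp equivalence of metric viscosity solutions]{Sharp equivalence results for eikonal and Hamilton-Jacobi equations in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

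\begin{abstract}
We prove that local curve-based, slope-based and Monge solutions of the eikonal equation in a complete length space coincide for every continuous right hand side $f\geq 0$. The same is true for subsolutions and for continuous supersolutions separately, and the local and global curve-based notions agree for continuous functions bounded from below. For locally bounded lower semicontinuous supersolutions, the equivalence holds in all open subsets if and only if $\{f>0\}$ is locally compact. These results answer questions of Liu, Shanmugalingam and Zhou. For an arbitrary continuous Hamiltonian, we characterize slope-based solutions pointwise, without test functions. As a consequence, we determine exactly which Hamiltonians $H(p)$ have the same Monge and slope-based solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega$ be an open subset of a complete metric space $(\X,d)$. We study the eikonal equation
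\begin{equation}\label{eik}
|\nabla u|=f\quad\text{in }\Omega
\end{equation}
with $f\geq0$ and, more generally, the Hamilton-Jacobi equation
\begin{equation}\label{hj}
H(x,u,|\nabla u|)=0\quad\text{in }\Omega
\end{equation}
with a continuous Hamiltonian $H:\Omega\times\R\times[0,\infty)\to\R$.

Three ways of giving a meaning to \eqref{eik} are in use. Giga, Hamamuki and Nakayasu \cite{GHN} test the equation along Lipschitz curves, which leads to curve-based solutions (c-solutions). Ambrosio and Feng \cite{AF} and Gangbo and \'Swi\k{e}ch \cite{GaS2,GaS} use test functions with a continuous local slope, which leads to slope-based solutions (s-solutions). Liu, Shanmugalingam and Zhou \cite{LShZ}, extending a Euclidean notion from \cite{NeSu,BrDa}, call $u$ a Monge solution if its sub-slope $|\nabla^-u|$ equals $f$ at every point. The definitions are recalled in Section~\ref{sec:review}.

The basic result relating these notions is \cite[Theorem 1.2]{LShZ}. If $\X$ is a complete length space and $f$ is positive and locally uniformly continuous, then Monge solutions, locally uniformly continuous s-solutions and local c-solutions are the same. The uniform continuity comes from the comparison principle of \cite{GaS}, on which the proof depends. It is a real restriction when $\X$ is not locally compact. Three questions are left open in \cite[Sections 1.3, 2.1 and 4.3]{LShZ}.
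\begin{enumerate}
\item[(Q1)] Is every s- or Monge supersolution a local c-supersolution?
\item[(Q2)] Is every local c-supersolution a c-supersolution?
\item[(Q3)] Can the strict monotonicity of $H$ in its last variable be weakened in the equivalence of Monge and s-solutions of \eqref{hj}?
\end{enumerate}
In addition, Liu and Zhou \cite[Section 1]{LZ} point out that it is unclear how the Monge formulation should be extended to general nonconvex Hamiltonians.

Monge solutions have since been developed for discontinuous $f$, by a change of metric \cite{LShZ2}, and for evolution equations \cite{LW1}. Two recent papers are close to the present one. Liu and Wiranata \cite[Theorem 2.2]{LW2} characterize locally Lipschitz Monge sub- and supersolutions of $|\nabla u|=1$ by their values on spheres, and apply this to stability and Perron's method for strictly monotone Hamiltonians. Salas, Tapia-Garc\'ia and Venegas \cite[Lemma 3.1]{STV} show that, in a compact space and for $\inf f>0$, a Monge solution continuous up to the boundary has optimal curves reaching the boundary. The first result does not produce curves, and the second requires compactness and concerns solutions only. Our purpose is to answer the questions above in general complete length spaces.

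\subsection{Equivalence of solutions of the eikonal equation}
Throughout the paper, functions are real-valued and length spaces contain more than one point. Our first result removes the uniform continuity and positivity assumptions, and answers (Q1) and (Q2) for continuous functions.

\begin{thm}[Equivalence for continuous data]\label{thm main}
Let $(\X,d)$ be a complete length space, $\Omega\subset\X$ be open, and $f\in C(\Omega)$ with $f\geq0$.
\begin{enumerate}
\item[(i)] For an upper semicontinuous function $u$, the properties of being a c-subsolution, an s-subsolution and a Monge subsolution of \eqref{eik} are equivalent. They hold if and only if $u\in\lipl(\Omega)$ and $|\nabla u|\leq f$ in $\Omega$.
\item[(ii)] For $u\in C(\Omega)$, the properties of being a local c-supersolution, an s-supersolution and a Monge supersolution of \eqref{eik} are equivalent.
\item[(iii)] If $\Omega\neq\X$ and $u\in C(\Omega)$ is bounded from below, then the properties in {\rm(ii)} hold if and only if $u$ is a c-supersolution.
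\end{enumerate}
In particular, local c-solutions, s-solutions and Monge solutions coincide. They are locally Lipschitz and satisfy $|\nabla u|=|\nabla^-u|=f$ in $\Omega$.
\end{thm}

We show in Section~\ref{sec:examples} that the completeness of $\X$, the continuity of $f$ and the lower bound in (iii) cannot be dropped.

Viscosity supersolutions are only required to be lower semicontinuous. In this class the answer to (Q1) depends on the space, and we identify exactly when it is positive.

\begin{thm}[Semicontinuous supersolutions and local compactness]\label{thm lsc}
Let $\X$, $\Omega$ and $f$ be as in Theorem~\ref{thm main}. A lower semicontinuous function is an s-supersolution of \eqref{eik} if and only if it is a Monge supersolution, and every local c-supersolution has both properties. Moreover, the following statements are equivalent:
\begin{enumerate}
\item[(a)] the set $\{x\in\Omega:f(x)>0\}$ is locally compact;
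\item[(b)] for every open $U\subset\Omega$, every locally bounded s-supersolution in $U$ is a local c-supersolution in $U$.
\end{enumerate}
If $f>0$ in $\Omega$, the words ``locally bounded'' may be omitted from {\rm(b)}.
\end{thm}

Thus (b) fails for $f\equiv1$ in every infinite-dimensional Banach space. Both theorems rest on a variant of the sub-slope that only counts points reachable by short curves along which $u$ hardly increases. This quantity detects c-supersolutions in any complete length space (Proposition~\ref{prop c-super}).

\subsection{The Dirichlet problem in general metric spaces}
The theory of \cite{GHN} needs no length structure, and its functions are only \emph{arcwise continuous}, that is, continuous along $1$-Lipschitz curves. Following \cite{LShZ}, we then understand s- and Monge solutions with respect to the intrinsic metric $\tilde d$. An \emph{exit curve} of an open set $U$ is a $1$-Lipschitz curve $\xi:[0,T]\to\X$ with $0<T<\infty$, $\xi([0,T))\subset U$ and $\xi(T)\notin U$. A c-supersolution can exist only if
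\begin{equation}\label{access}
\text{every point of $\Omega$ is the initial point of an exit curve of $\Omega$.}
\end{equation}

\begin{thm}[Equivalence and uniqueness in complete metric spaces]\label{thm dirichlet}
Let $(\X,d)$ be a complete metric space and $\Omega$ be an open set satisfying \eqref{access}. Let $f\geq0$ and $u$ be arcwise continuous in $\Omega$, with $u$ bounded from below. Then the properties of being a c-solution, an s-solution and a Monge solution of \eqref{eik} are equivalent for $u$.

Suppose that they hold, that $\inf_\Omega f>0$, and that for some $\zeta:\pO\to\R$,
\begin{equation}\label{bc}
\lim_{t\to T-}u(\xi(t))=\zeta(\xi(T))\quad\text{for every exit curve $\xi:[0,T]\to\X$ of $\Omega$.}
\end{equation}
Then $u$ is determined by $f$ and $\zeta$. More precisely,
\begin{equation}\label{value}
u(x)=\inf\left\{\zeta(\xi(T))+\int_0^Tf(\xi(s))\,ds:\ \xi\text{ is an exit curve of }\Omega,\ \xi(0)=x\right\}.
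\end{equation}
\end{thm}

The corresponding statement in \cite[Theorem 1.1]{LShZ} starts from a given c-solution. It assumes that $\tilde d\to0$ as $d\to0$, that $\Omega$ is $\tilde d$-bounded, that $f$ and $\zeta$ are uniformly continuous, and that $\zeta$ is attained with a uniform modulus.

\subsection{General Hamilton-Jacobi equations}
For a nonmonotone Hamiltonian, the sub-slope alone does not in general describe s-solutions \cite[Section 4.3]{LShZ}. It turns out that two intervals of slopes always do. The next result needs no monotonicity, convexity, coercivity or uniform continuity.

\begin{thm}[Pointwise characterization of s-solutions]\label{thm pointwise}
Let $(\X,d)$ be a complete length space, $\Omega\subset\X$ be open, and $H$ be continuous.
\begin{enumerate}
\item[(i)] An upper semicontinuous function $u$ is an s-subsolution of \eqref{hj} if and only if
\[
H(x,u(x),p)\leq0\quad\text{for all $x\in\Omega$ and $p\in\R$ with }|\nabla^+u|(x)\leq p\leq|\nabla u|(x).
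\]
\item[(ii)] A lower semicontinuous function $u$ is an s-supersolution of \eqref{hj} if and only if
\[
H(x,u(x),p)\geq0\quad\text{for all $x\in\Omega$ and $p\in\R$ with }|\nabla^-u|(x)\leq p\leq|\nabla u|(x).
\]
\end{enumerate}
\end{thm}

To answer (Q3), put $Z(x,\rho)=\{p\geq0:H(x,\rho,p)=0\}$ and consider two conditions.
\begin{enumerate}
\item[(H1)] Whenever $Z(x,\rho)$ is nonempty, it is an interval (possibly a point), and $H(x,\rho,p)<0$ for $0\leq p<\min Z(x,\rho)$.
\item[(H2)] Every point of $\Omega\times\R$ has a neighborhood on which the sets $Z(x,\rho)$ are uniformly bounded.
\end{enumerate}

\begin{thm}[Equivalence of Monge and s-solutions]\label{thm general}
In the setting of Theorem~\ref{thm pointwise}, the following hold.
\begin{enumerate}
\item[(i)] Under {\rm(H1)}, the Monge solutions of \eqref{hj} are exactly its locally Lipschitz s-solutions.
\item[(ii)] Under {\rm(H2)}, every s-solution of \eqref{hj} is locally Lipschitz.
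\item[(iii)] Conversely, if $H=H(p)$ and the Monge solutions and s-solutions coincide for $\Omega=\X=\R$, then {\rm(H1)} and {\rm(H2)} hold.
\end{enumerate}
\end{thm}

Every $H$ that is nondecreasing in $p$ satisfies (H1), and so does, for instance, $H=-|p-f(x)|$. Coercivity, locally uniformly in $(x,\rho)$, implies (H2). We claim necessity only for Hamiltonians that depend on $p$ alone.

The paper is organized as follows. Section~\ref{sec:review} contains the definitions and three lemmas on test functions. We prove Theorems~\ref{thm main} and \ref{thm lsc} in Section~\ref{sec:eikonal}, Theorem~\ref{thm dirichlet} in Section~\ref{sec:dirichlet}, and Theorems~\ref{thm pointwise} and \ref{thm general} in Section~\ref{sec:general}.

\section{Notions of solutions in metric spaces}\label{sec:review}

Unless stated otherwise, $(\X,d)$ is a complete length space, $\Omega\subset\X$ is open, and $f\in C(\Omega)$ is nonnegative. We write $B_r(x)$ and $\ol B_r(x)$ for open and closed balls, and USC and LSC for upper and lower semicontinuous. A curve is \emph{admissible} if it is $1$-Lipschitz.

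\subsection{Curve-based solutions}
Let $U\subset\Omega$ be open, $x\in U$ and $\vep>0$. An \emph{$\vep$-pair} for $u$ at $x$ in $U$ consists of an admissible curve $\xi:\R\to\X$ with $\xi(0)=x$, whose exit times
\[
T^-=\sup\{t\leq0:\xi(t)\notin U\},\qquad T^+=\inf\{t\geq0:\xi(t)\notin U\}
\]
are finite, and an LSC function $w$ on $(T^-,T^+)$ with the following properties: $w(0)=u(x)$, $w\geq u\circ\xi-\vep$, and
\begin{equation}\label{pair}
|\phi'(t)|\geq f(\xi(t))-\vep\quad\text{whenever $\phi\in C^1(\R)$ and $w-\phi$ has a local minimum at $t$.}
\end{equation}

\begin{defi}[Curve-based solutions \cite{GHN,LShZ}]
A USC function $u$ is a \emph{c-subsolution} of \eqref{eik} if $|\phi'(0)|\leq f(\xi(0))$ whenever $\xi:\R\to\Omega$ is admissible, $\phi\in C^1(\R)$, and $u\circ\xi-\phi$ has a local maximum at $0$.

An LSC function $u$ is a \emph{c-supersolution} if it has an $\vep$-pair at $x$ in $\Omega$ for all $x\in\Omega$ and $\vep>0$. It is a \emph{local c-supersolution} if for each $x\in\Omega$ there is a ball $B_r(x)\subset\Omega$ such that $u$ has an $\vep$-pair at $x$ in $B_r(x)$ for all $\vep>0$. A \emph{(local) c-solution} is a c-subsolution that is also a (local) c-supersolution.
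\end{defi}

By \cite[Proposition 2.6]{GHN}, a c-subsolution satisfies
\begin{equation}\label{upper gradient}
u(\xi(0))\leq u(\xi(t))+\int_0^tf(\xi(s))\,ds\quad\text{for every admissible }\xi:[0,t]\to\Omega.
\end{equation}

\subsection{Slope-based and Monge solutions}
With $[a]_\pm=\max\{\pm a,0\}$, the super-slope, sub-slope and slope of any $u:\Omega\to\R$ are
\[
|\nabla^\pm u|(x)=\limsup_{y\to x}\frac{[u(y)-u(x)]_\pm}{d(x,y)},\qquad|\nabla u|=\max\{|\nabla^+u|,|\nabla^-u|\}.
\]
They take values in $[0,\infty]$. Let $\ul{\mathcal C}(\Omega)$ be the set of $\psi\in\lipl(\Omega)$ such that $|\nabla\psi|$ is continuous and equal to $|\nabla^-\psi|$, and let $\ol{\mathcal C}(\Omega)=-\ul{\mathcal C}(\Omega)$. A star denotes the USC envelope.

We say that $u$ has an \emph{upper test of type $(p,a)$} at $x$ if $u-\psi_1-\psi_2$ has a local maximum at $x$ for some $\psi_1\in\ul{\mathcal C}(\Omega)$ and $\psi_2\in\lipl(\Omega)$ with
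\[
|\nabla\psi_1|(x)=p,\qquad|\nabla\psi_2|^*(x)=a.
\]
A \emph{lower test of type $(p,a)$} is defined in the same way, with a local minimum and $\psi_1\in\ol{\mathcal C}(\Omega)$. Lower tests of $u$ correspond to upper tests of $-u$.

\begin{defi}[Slope-based solutions \cite{GaS}]
A USC (resp., LSC) function $u$ is an \emph{s-subsolution} (resp., \emph{s-supersolution}) of \eqref{hj} if, whenever it has an upper (resp., lower) test of type $(p,a)$ at $x$, there is $q\geq0$ with $|q-p|\leq a$ and
\[
H(x,u(x),q)\leq0\qquad(\text{resp., }H(x,u(x),q)\geq0).
\]
An \emph{s-solution} is a function with both properties.
\end{defi}

For \eqref{eik} these conditions read $p\leq f(x)+a$ and $p\geq f(x)-a$ respectively.

\begin{defi}[Monge solutions \cite{LShZ}]
A \emph{Monge solution} of \eqref{hj} is a function $u\in\lipl(\Omega)$ with $H(x,u(x),|\nabla^-u|(x))=0$ for all $x\in\Omega$. A USC (resp., LSC) function $u$ is a \emph{Monge subsolution} (resp., \emph{Monge supersolution}) of \eqref{eik} if $|\nabla^-u|\leq f$ (resp., $|\nabla^-u|\geq f$) in $\Omega$.
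\end{defi}

In \cite{LShZ}, Monge sub- and supersolutions are also assumed to be locally Lipschitz. By Theorem~\ref{thm main}(i), our convention enlarges only the class of supersolutions.

\subsection{Basic properties of test functions}
The first lemma is standard; see \cite[Lemma 2.3]{GaS}.

\begin{lem}[Distance functions]\label{lem radial}
If $F\subset\X$ is closed and nonempty, then $|\nabla^-d(\cdot,F)|=1$ outside $F$. If $\varphi\in C^1([0,\infty))$, $\varphi'\geq0$ and $x\neq y$, then $\varphi(d(\cdot,y))$ agrees near $x$ with some $\psi\in\ul{\mathcal C}(\X)$, and $|\nabla\psi|(x)=\varphi'(d(x,y))$.
\end{lem}

\begin{proof}
Let $x\notin F$ and let $\delta>0$ be small. Take an admissible curve $\gamma$ from $x$ that reaches $F$ within time $d(x,F)+\delta^2$. Then $d(\gamma(\delta),F)\leq d(x,F)-\delta+\delta^2$, and the first claim follows. For the second, modify $\varphi$ on $[0,d(x,y)/2]$ so that in addition $\varphi'(0)=0$. By the first claim, both the slope and the sub-slope of $\varphi(d(\cdot,y))$ are then equal to the continuous function $\varphi'(d(\cdot,y))$.
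\end{proof}

\begin{lem}[Slopes at a contact point]\label{lem contact}
Let $u:\Omega\to\R$ and $x\in\Omega$.
\begin{enumerate}
\item[(i)] An upper test of type $(p,a)$ at $x$ satisfies $p-a\leq|\nabla^-u|(x)$ and $|\nabla^+u|(x)\leq p+a$.
\item[(ii)] A lower test of type $(p,a)$ at $x$ satisfies $p-a\leq|\nabla^+u|(x)$ and $|\nabla^-u|(x)\leq p+a$.
\item[(iii)] If $|\nabla^-u|(x)<a<\infty$, then $u$ has a lower test of type $(0,a)$ at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), for $y$ near $x$ we have
\[
u(y)-u(x)\leq\psi_1(y)-\psi_1(x)+|\psi_2(y)-\psi_2(x)|.
\]
This gives $|\nabla^+u|(x)\leq p+a$ and, after rearranging, $p=|\nabla^-\psi_1|(x)\leq|\nabla^-u|(x)+a$. Statement (ii) is (i) for $-u$. For (iii), take $\psi_1=0$ and $\psi_2=-a\,d(\cdot,x)$.
\end{proof}

As in \cite{GaS,LShZ}, we produce contact points by Ekeland's principle \cite{Ek}, in the following form. If $\Phi$ is LSC and bounded from below on a complete metric space $Y$, then for any $z\in Y$ and $\eta>0$ there is $x\in Y$ such that $\Phi(x)\leq\Phi(z)$ and $\Phi+\eta\,d(\cdot,x)$ attains its minimum at $x$.

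\begin{lem}[Existence of steep tests]\label{lem steep}
Let $u$ be USC and bounded from above (resp., LSC and bounded from below) in $B_{4r}(x_0)\subset\Omega$. Let $k\geq0$ and $\eta>0$. If $u$ is not $k$-Lipschitz in $B_r(x_0)$, then at some point of $B_{4r}(x_0)$ it has an upper (resp., lower) test of type $(p,\eta)$ with $p\geq k$.
\end{lem}

\begin{proof}
It suffices to treat the USC case. Choose $y,z\in B_r(x_0)$ with $u(z)-u(y)>k\,d(y,z)$, and $A>0$ with $Ar^2>\sup_{B_{4r}(x_0)}u-u(y)$. Set
\[
\varphi(t)=kt+A[t-2r]_+^2,\qquad\Phi=u-\varphi(d(\cdot,y))\quad\text{on }\ol B_{3r}(y).
\]
Ekeland's principle for $-\Phi$ gives a point $x$ with $\Phi(x)\geq\Phi(z)>\Phi(y)$ at which $\Phi-\eta\,d(\cdot,x)$ is maximal. In particular $x\neq y$, and $d(x,y)<3r$ by the choice of $A$. By Lemma~\ref{lem radial}, we obtain an upper test at $x$ with $p=\varphi'(d(x,y))\geq k$.
\end{proof}

\section{Equivalence for the eikonal equation}\label{sec:eikonal}

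\subsection{Subsolutions and slope-based supersolutions}
The preceding lemmas replace the comparison arguments of \cite{LShZ}.

\begin{prop}[Equivalence of subsolutions]\label{prop sub}
For a USC function $u$, each of the three subsolution properties is equivalent to
\begin{equation}\label{lip sub}
u\in\lipl(\Omega)\quad\text{and}\quad|\nabla u|\leq f\ \text{in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Clearly \eqref{lip sub} implies that $u$ is a Monge subsolution. A Monge subsolution is an s-subsolution by Lemma~\ref{lem contact}(i). It is also a c-subsolution. Indeed, if $u\circ\xi-\phi$ has a local maximum at $0$, then
\[
\phi(0)-\phi(t)\leq u(\xi(0))-u(\xi(t))\leq\big(f(\xi(0))+o(1)\big)|t|\quad\text{as }t\to0,
\]
and hence $|\phi'(0)|\leq f(\xi(0))$.

Now let $u$ be an s- or c-subsolution. Fix $x_0\in\Omega$ and take $r$ so small that $u$ and $f$ are bounded from above in $B_{4r}(x_0)\subset\Omega$. Let $k>\sup_{B_{4r}(x_0)}f$. We claim that $u$ is $k$-Lipschitz in $B_r(x_0)$. For an s-subsolution this follows from Lemma~\ref{lem steep} with $\eta<k-\sup_{B_{4r}(x_0)}f$. For a c-subsolution it follows from \eqref{upper gradient}, since almost shortest curves between points of $B_r(x_0)$ stay in $B_{4r}(x_0)$. Letting $r\to0$ and using the continuity of $f$ at $x_0$, we get \eqref{lip sub}.
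\end{proof}

\begin{prop}[Equivalence of s- and Monge supersolutions]\label{prop s-super}
An LSC function is an s-supersolution of \eqref{eik} if and only if it is a Monge supersolution.
\end{prop}

\begin{proof}
If $|\nabla^-u|(x)\geq f(x)$, then every lower test of type $(p,a)$ at $x$ satisfies $p+a\geq f(x)$ by Lemma~\ref{lem contact}(ii). If instead $|\nabla^-u|(x)<a<f(x)$ for some $a$, the test in Lemma~\ref{lem contact}(iii) violates this inequality.
\end{proof}

\subsection{Curve-based supersolutions}
Given $u:\Omega\to\R$, $x\in\Omega$ and $\delta>0$, let $\Gamma_\delta(x)$ be the set of admissible curves $\gamma:[0,\ell]\to\Omega$ such that
\[
0<\ell\leq\delta,\qquad\gamma(0)=x,\qquad u\circ\gamma\leq u(x)+\delta.
\]
We define the \emph{curve sub-slope} of $u$ by
\[
|\nabla^-_cu|(x)=\inf_{\delta>0}\ \sup_{\gamma\in\Gamma_\delta(x)}\frac{u(x)-u(\gamma(\ell))}{\ell}.
\]

\begin{lem}[Comparison of sub-slopes]\label{lem slopes}
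We have $0\leq|\nabla_c^-u|(x)\leq|\nabla^-u|(x)$. The second inequality is an equality if $u$ is continuous at $x$.
\end{lem}

\begin{proof}
The inequalities hold because constant curves are allowed and $d(x,\gamma(\ell))\leq\ell$. Let $u$ be continuous at $x$ and let $y_n\to x$ realize $|\nabla^-u|(x)$. Join $x$ to $y_n$ by an admissible curve on $[0,\ell_n]$ with $\ell_n\leq(1+1/n)d(x,y_n)$. For each $\delta>0$, these curves belong to $\Gamma_\delta(x)$ when $n$ is large. This proves the equality.
\end{proof}

The next lemma extracts a descending curve from an $\vep$-pair; compare \cite[Proposition 2.8]{GHN}.

\begin{lem}[One-dimensional supersolutions]\label{lem 1d}
Let $w$ be LSC on an open interval $I\ni0$ and let $c>0$. Assume that $|\phi'(t)|\geq c$ whenever $\phi\in C^1(\R)$ and $w-\phi$ has a local minimum at $t$. Then there is $\sigma\in\{-1,1\}$ such that $w(\sigma t)\leq w(0)-ct$ for all $t\geq0$ with $\sigma t\in I$.
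\end{lem}

\begin{proof}
Otherwise there are $t_1<0<t_2$ in $I$ with $w(t_i)+c|t_i|>w(0)$. Let $\phi(t)=-c\sqrt{t^2+\eta^2}$. For small $\eta>0$, the minimum of $w-\phi$ over $[t_1,t_2]$ is attained at an interior point. This is impossible, since $|\phi'|<c$.
\end{proof}

In the other direction, we must turn pointwise information into a curve that leaves a given set. We use Zorn's lemma to prolong short descending arcs, as is done for optimal curves in compact spaces in \cite[Lemma 3.1]{STV}. Without compactness, $u$ may rise in the middle of each arc. The point is that these errors do not accumulate.

\begin{lem}[Continuation of descent]\label{lem continuation}
Let $V\subset\Omega$ be open, $u$ be LSC and bounded from below in $V$, and $g\in C(V)$ with $\inf_Vg>0$. For an admissible curve $\xi$ in $V$, set
\[
E_\xi(t)=u(\xi(t))-u(\xi(0))+\int_0^tg(\xi(s))\,ds.
\]
\begin{enumerate}
\item[(i)] If $|\nabla^-u|>g$ in $V$, then every $x\in V$ is the initial point of an exit curve $\xi:[0,T]\to\X$ of $V$ such that $E_\xi(t_n)\leq0$ for some sequence $t_n\to T-$.
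\item[(ii)] If $|\nabla_c^-u|>g$ in $V$ and $\vep>0$, we can require in addition that $E_\xi\leq\vep$ on $[0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts at once, putting $\vep=\infty$ in (i). Call an admissible curve $\gamma:[0,\ell]\to V$ with $\ell>0$ a \emph{step} if $E_\gamma\leq\vep$ on $[0,\ell]$ and $E_\gamma(\ell)\leq0$.

A step starts from every $y\in V$. To see this, choose $a>g(y)$ smaller than the relevant sub-slope at $y$. Then choose $\delta>0$ such that $\ol B_\delta(y)\subset V$, $g\leq a$ on this ball, and $(1+a)\delta\leq\vep$. There is an admissible curve $\gamma:[0,\ell]\to V$ from $y$ with $0<\ell\leq\delta$ and $u(\gamma(\ell))\leq u(y)-a\ell$. In case (i), take an almost shortest curve to a point that almost realizes $|\nabla^-u|(y)$. In case (ii), take it in $\Gamma_\delta(y)$, so that $E_\gamma\leq\delta+a\delta$. In both cases $\gamma$ is a step.

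Let $\mathcal P_y$ be the set of admissible curves $\xi:[0,T)\to V$, where $0<T\leq\infty$, such that
\[
\xi(0)=y,\qquad E_\xi\leq\vep,\qquad\sup\{t<T:E_\xi(t)\leq0\}=T.
\]
Since $E$ is additive under concatenation, joining an infinite sequence of steps shows that $\mathcal P_y\neq\emptyset$. Order $\mathcal P_x$ by extension. The union of a nonempty chain belongs to $\mathcal P_x$, so there is a maximal element $\xi:[0,T)\to V$.

Take $t_n\to T-$ with $E_\xi(t_n)\leq0$. Then $t_n\inf_Vg\leq u(x)-\inf_Vu$, and therefore $T<\infty$. By completeness, $\xi$ extends to an admissible curve on $[0,T]$. Suppose that $z=\xi(T)\in V$. The lower semicontinuity of $u$ gives $E_\xi(T)\leq0$. Following $\xi$ by an element of $\mathcal P_z$ then produces a strictly larger element of $\mathcal P_x$, a contradiction. Hence $\xi$ is an exit curve of $V$.
\end{proof}

\begin{prop}[Characterization of c-supersolutions]\label{prop c-super}
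Let $u$ be LSC in $\Omega$.
\begin{enumerate}
\item[(i)] If $u$ is a c-supersolution or a local c-supersolution of \eqref{eik}, then $|\nabla_c^-u|\geq f$ in $\Omega$.
\item[(ii)] Let $U\subset\Omega$ be open with $U\neq\X$. Assume that $|\nabla^-_cu|\geq f$ in $U$ and $\inf_Uu>-\infty$. If $u$ is locally bounded in $U$, or if $\inf_Uf>0$, then $u$ is a c-supersolution in $U$.
\end{enumerate}
In particular, if $u$ is locally bounded or $f>0$, then $u$ is a local c-supersolution if and only if $|\nabla_c^-u|\geq f$ in $\Omega$.
\end{prop}

\begin{proof}
(i) We need only consider $x$ with $f(x)>0$. Fix $0<a<b<f(x)$ and $\delta>0$. Let $U$ be an open set in which $u$ has $\vep$-pairs at $x$ for all $\vep$. Choose $\ell\in(0,\delta]$ such that $\ol B_{2\ell}(x)\subset U$ and $f\geq b$ on this ball. Take an $\vep$-pair $(\xi,w)$ with
\[
\vep\leq\delta,\qquad\vep(1+\ell)\leq(b-a)\ell.
\]
By Lemma~\ref{lem 1d} on $(-2\ell,2\ell)$ with $c=b-\vep$, one of the curves $\gamma(t)=\xi(\pm t)$ satisfies
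\[
u(\gamma(t))\leq u(x)-(b-\vep)t+\vep\quad\text{for }0\leq t\leq\ell.
\]
Thus $\gamma\in\Gamma_\delta(x)$ and $u(\gamma(\ell))\leq u(x)-a\ell$. As $\delta$ and $a$ are arbitrary, $|\nabla_c^-u|(x)\geq f(x)$.

(ii) Fix $x\in U$ and $\vep>0$. An $\vep$-pair is also an $\vep'$-pair for every $\vep'>\vep$, so if $\inf_Uf>0$ we may assume that $\vep<\inf_Uf$. Set
\[
V=\{y\in U:f(y)>\vep\},\qquad g=f-\vep/2.
\]
If $x\in V$, let $\xi:[0,T_0]\to\X$ be the exit curve of $V$ given by Lemma~\ref{lem continuation}(ii). If $x\notin V$, put $T_0=0$ and $\xi(0)=x$. Define
\begin{equation}\label{def w}
w(t)=u(x)-\int_0^tg(\xi(s))\,ds\quad\text{for }0\leq t<T_0.
\end{equation}
On this interval, $w\geq u\circ\xi-\vep$ and $|w'|=f\circ\xi-\vep/2$. If $\xi(T_0)\notin U$, put $T=T_0$. This is always the case when $\inf_Uf>0$, since then $V=U$.

Suppose that $\xi(T_0)\in U$. Then $f(\xi(T_0))\leq\vep$ and $u$ is locally bounded in $U$. Define $w(T_0)$ by the formula in \eqref{def w}. By lower semicontinuity, $w(T_0)\geq u(\xi(T_0))$. As $U\neq\X$, we can prolong $\xi$ to an exit curve $\xi:[0,T]\to\X$ of $U$. The function $u\circ\xi$ is bounded on compact subsets of $[T_0,T)$, so there is a nondecreasing $m\in C^1([T_0,T))$ with $m\geq\max\{u\circ\xi,w(T_0)\}$. Set
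\[
w(t)=m(t)+\int_{T_0}^tf(\xi(s))\,ds\quad\text{for }T_0<t<T.
\]
Then $w\geq u\circ\xi$ and $w'\geq f\circ\xi$ on $(T_0,T)$. At $T_0$ the function $w$ is LSC, and \eqref{pair} holds there trivially because $f(\xi(T_0))-\vep\leq0$.

In both cases, let $\xi$ be constant after time $T$, and extend $\xi$ and $w$ evenly to negative times. It remains to check \eqref{pair} at $t=0$ when $T_0>0$. There $w(t)=u(x)-g(x)|t|+o(|t|)$ with $g(x)>0$, so no $C^1$ function touches $w$ from below. Hence $(\xi,w)$ is an $\vep$-pair at $x$ in $U$.

The last assertion follows by applying (ii) to small balls, since an LSC function is locally bounded from below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Part (i) is Proposition~\ref{prop sub}. If $u$ is continuous, then $|\nabla_c^-u|=|\nabla^-u|$ by Lemma~\ref{lem slopes}. Parts (ii) and (iii) therefore follow from Propositions~\ref{prop s-super} and \ref{prop c-super}, where for (iii) we take $U=\Omega$.
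\end{proof}

\begin{rmk}
Proposition~\ref{prop c-super} also answers (Q2) for discontinuous functions, without any compactness. If $\Omega\neq\X$, a local c-supersolution that is bounded from below is a c-supersolution, provided that it is locally bounded or $\inf_\Omega f>0$.
\end{rmk}

\subsection{The role of local compactness}
Under local compactness, descending curves can be obtained as limits of discrete ones. This construction is classical in the theory of steepest descent \cite{DMT,DIL}. We include the short version that we need.

\begin{prop}[Descent in a compact neighborhood]\label{prop compact}
Let $u$ be a Monge supersolution of \eqref{eik}. If $x\in\Omega$ has a compact neighborhood, then $|\nabla_c^-u|(x)\geq f(x)$.
\end{prop}

\begin{proof}
We may assume that $f(x)>0$. Let $0<a<f(x)$, and let $\ell>0$ be so small that $\ol B_\ell(x)$ is a compact subset of $\{f>a\}$. Fix $n\geq1$, and put $h=\ell/n$ and $y_0=x$. For $0\leq j<n$, let $y_{j+1}$ minimize $u+a\,d(\cdot,y_j)$ over $\ol B_h(y_j)\subset\ol B_\ell(x)$. If $d(y_{j+1},y_j)<h$, then $|\nabla^-u|(y_{j+1})\leq a<f(y_{j+1})$, which is excluded. Hence $d(y_{j+1},y_j)=h$ and $u(y_{j+1})\leq u(y_j)-ah$.

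The maps $\gamma_n(t)=y_{\lfloor t/h\rfloor}$, $0\leq t\leq\ell$, thus satisfy
\[
d(\gamma_n(s),\gamma_n(t))\leq|s-t|+\ell/n,\qquad u(\gamma_n(t))\leq u(x)-a(t-\ell/n).
\]
By compactness, a subsequence converges on a countable dense set of times. By the first inequality it converges everywhere, to an admissible curve $\gamma$ with $\gamma(0)=x$. Lower semicontinuity gives $u(\gamma(t))\leq u(x)-at$. Since $\ell$ can be arbitrarily small, $|\nabla_c^-u|(x)\geq a$.
\end{proof}

The obstruction in the noncompact case is easily seen in $\ell^2$. The set
\[
K=\{0\}\cup\bigcup_{n\geq1}\{te_n:t\geq1/n\}
\]
is closed. The function equal to $-\|x\|$ on $K$ and to $1-\|x\|$ elsewhere is LSC and has sub-slope $1$ everywhere. However, every curve that leaves the origin must jump up at once. A configuration of this kind in $c_0$ is used in \cite[Section 3]{STV} as a metric space in which the optimal control formula fails. We show that such a configuration is present wherever a complete length space fails to be locally compact.

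\begin{prop}[Failure without local compactness]\label{prop counter}
Suppose that $x_0\in\Omega$ has no compact neighborhood and $f(x_0)>0$. Then there are a ball $U\subset\Omega$ and a bounded Monge supersolution of \eqref{eik} in $U$ that is not a local c-supersolution.
\end{prop}

\begin{proof}
\emph{Step 1: a branching point.} Choose $r>0$ with $\ol B_r(x_0)\subset\{f>0\}$. Since $\ol B_{r/2}(x_0)$ is not compact, there are admissible curves $\gamma_n:[0,r]\to\ol B_r(x_0)$ starting at $x_0$ such that $(\gamma_n(r))$ has no convergent subsequence. For an infinite set $N\subset\mathbb N$, let
\[
\tau(N)=\sup\{t\in[0,r]:(\gamma_n(t))_{n\in N}\text{ has a convergent subsequence}\}.
\]
Starting from $N_0=\mathbb N$, choose $t_k>\tau(N_{k-1})-1/k$ and an infinite set $N_k\subset N_{k-1}$ along which $\gamma_n(t_k)$ converges. Then $t_k\leq\tau(N_k)\leq\tau(N_{k-1})$, so $t_k$ and $\tau(N_k)$ have a common limit $t_*$.

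Pass to a diagonal subsequence. Along it, $\gamma_n(t_k)$ converges for every $k$. As the curves are $1$-Lipschitz, $\gamma_n(t_*)$ is a Cauchy sequence, with a limit $z\in\ol B_r(x_0)$. In particular, $b=r-t_*>0$. For $t>t_*$, no subsequence of $\gamma_n(t)$ converges. After shifting time by $t_*$, we have admissible curves $\gamma_n:[0,b]\to\X$ with $\gamma_n(0)\to z$. Using the Lipschitz bound once more, we see that
\begin{equation}\label{branch}
\text{if $n_j\to\infty$ and $\gamma_{n_j}(\theta_j)$ converges, then $\theta_j\to0$ and the limit is $z$.}
\end{equation}

\emph{Step 2: a closed set.} Let $s_k=b/(k+1)$. By \eqref{branch}, for fixed $k$ a compact set meets $\gamma_n([s_k,b])$ for only finitely many $n$. We can therefore pass inductively to a further subsequence such that the sets $K_k=\gamma_k([s_k,b])$ are pairwise disjoint, do not contain $z$, and satisfy $d(\gamma_k(0),z)\leq s_k/k$. Put
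\[
K=\{z\}\cup\bigcup_{k\geq1}K_k,\qquad F=\{\gamma_k(b):k\geq1\}.
\]
By \eqref{branch}, the sets $K$, $F$ and $K\setminus K_k$ are closed. Each $K_k$ is thus open and closed in $K$. Consequently, every curve in $K$ that starts at $z$ is constant.

\emph{Step 3: the supersolution.} Define $v:\X\to\R$ by
\[
v(y)=\begin{cases}
0&\text{if }y=z,\\
-\max\{t\in[s_k,b]:\gamma_k(t)=y\}&\text{if }y\in K_k,\\
1+d(y,F)&\text{if }y\notin K.
\end{cases}
\]
The restriction of $v$ to each $K_k$ is LSC by compactness of $[s_k,b]$, and $v|_K$ is continuous at $z$ by \eqref{branch}. Since $v\leq0$ on the closed set $K$, while $v$ is continuous and at least $1$ outside $K$, the function $v$ is LSC in $\X$. It is bounded on bounded sets.

We claim that $|\nabla^-v|\geq1$ outside $F$. Outside $K$ this follows from Lemma~\ref{lem radial}. If $y\in K_k\setminus F$ and $t=-v(y)$, then $t<b$. For small $h>0$ we have $d(\gamma_k(t+h),y)\leq h$ and $v(\gamma_k(t+h))\leq v(y)-h$, which proves the claim at $y$. At $z$ it follows from
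\[
v(\gamma_k(s_k))\leq-s_k,\qquad d(\gamma_k(s_k),z)\leq(1+1/k)s_k.
\]
On the other hand, for $\delta<1$ every curve in $\Gamma_\delta(z)$ lies in $K$ and is therefore constant. Hence $|\nabla_c^-v|(z)=0$.

Finally, choose a ball $U\subset\Omega\setminus F$ centered at $z$ and $M>0$ with $f\leq M$ in $U$. Then $Mv$ is a bounded Monge supersolution in $U$. Since $f(z)>0$, it is not a local c-supersolution, by Proposition~\ref{prop c-super}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lsc}]
The first assertion follows from Proposition~\ref{prop s-super}, Proposition~\ref{prop c-super}(i) and Lemma~\ref{lem slopes}. Assume (a), and let $u$ be an s-supersolution in $U$. Then $|\nabla_c^-u|\geq f$ holds where $f>0$ by Proposition~\ref{prop compact}, and trivially elsewhere. By Proposition~\ref{prop c-super}, $u$ is a local c-supersolution if it is locally bounded or if $f>0$. If (a) fails, then (b) fails by Proposition~\ref{prop counter}.
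\end{proof}

\subsection{Necessity of the assumptions}\label{sec:examples}

\begin{example}[The lower bound]
The lower bound in Theorem~\ref{thm main}(iii) is needed even for classical solutions in a bounded planar domain. For $(s,y)\in(0,1)\times\R$, put $\theta=(y-\sin(1/s))/s$, and let
\[
\Omega=\{0<s<1,\ |\theta|<1\}\subset\R^2,\qquad u=\frac1{1-\theta^2}+\frac1{1-s}-\frac1s,\qquad f=|\nabla u|.
\]
Along a curve $\theta=\text{const}$ parametrized by $s$, the derivative of $u$ is at least $s^{-2}$ and the speed is at most $3s^{-2}$. Hence $f\geq1/3$. No exit curve ends on $\{s=0\}$, because $y$ would have no limit along it. It follows that $u\to+\infty$ along every exit curve. By Lemma~\ref{lem 1d}, there are no $\vep$-pairs in $\Omega$ for $\vep<1/3$. Thus $u$ is a local c-solution but not a c-solution. In particular, ``c-solution'' has to be read as ``local c-solution'' in the corollary on proper spaces in \cite[Section 4.2]{LShZ}.
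\end{example}

\begin{example}[Completeness]
Equip the comb
\[
\Omega=\X=\big([0,1]\times\{0\}\big)\cup\bigcup_{n\geq1}\big(\{n^{-2}\}\times[0,1/n)\big)
\]
with its path metric. It is geodesic but not complete. The function $u(s,y)=s-y$ satisfies $|\nabla^-u|=1$ everywhere; at the origin, use the midpoints of the teeth. By Lemma~\ref{lem contact}, which does not use completeness, $u$ is also an s-solution of $|\nabla u|=1$. Given $r>0$, choose $s_0\in(0,1)$ with $s_0+\sqrt{s_0}<r$. Every curve from the origin that leaves $B_r(0)$ passes through $(s_0,0)$, where $u=s_0$. By Lemma~\ref{lem 1d}, there is no $\vep$-pair at the origin in $B_r(0)$ for $\vep<s_0$. Hence $u$ is not a local c-solution.
\end{example}

\begin{example}[Continuity of $f$]
Let $\Omega=(-1,1)\subset\R$, $f(0)=2$, and $f=1$ elsewhere. The function $u(x)=x$ is a c-subsolution. An $\vep$-pair at $x$ is given by
\[
\xi(t)=x-|t|,\qquad w(t)=x-|t|-\vep\big[|t|-[x]_+\big]_+,
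\]
since $w$ has a concave corner wherever $\xi=0$. So $u$ is a c-solution. It is neither a Monge nor an s-supersolution, because $|\nabla^-u|(0)<f(0)$.
\end{example}

\section{The Dirichlet problem in complete metric spaces}\label{sec:dirichlet}

In this section, $(\X,d)$ is any complete metric space and $\Omega$ is an open set satisfying \eqref{access}. As in \cite{GHN}, semicontinuity in the curve-based notions is now understood arcwise.

\subsection{The intrinsic metric}
Let $\tilde d(x,y)\in[0,\infty]$ be the infimum of the lengths of curves joining $x$ and $y$. We call the classes of the relation $\tilde d<\infty$ \emph{components}. The completeness argument below is standard; compare \cite[Section 2]{LShZ2}.

\begin{lem}[Reduction to length spaces]\label{lem intrinsic}
The metrics $d$ and $\tilde d$ have the same admissible curves, and every component that meets $\Omega$ is a complete length space under $\tilde d$. A function on $\Omega$ is arcwise USC (resp., LSC) if and only if it is USC (resp., LSC) with respect to $\tilde d$.
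\end{lem}

\begin{proof}
We have $d\leq\tilde d$, and $\tilde d(\xi(s),\xi(t))\leq|s-t|$ for every $d$-admissible curve $\xi$. This proves the first claim and, by arc-length parametrization, the length property. Given a $\tilde d$-Cauchy sequence, pass to a subsequence with $\tilde d(x_n,x_{n+1})<2^{-n}$. Joining consecutive points gives an admissible curve on a bounded interval $[0,T)$. It extends to $[0,T]$ by $d$-completeness. The extension is $\tilde d$-admissible, so $x_n$ converges in $\tilde d$.

Semicontinuity in $\tilde d$ clearly implies arcwise semicontinuity. Conversely, suppose that $u$ is not $\tilde d$-USC at $x\in\Omega$. Then there are $\eta>0$ and points $x_n$ with $\tilde d(x_n,x)<2^{-n}$ and $u(x_n)\geq u(x)+\eta$. For large $n$, there is an admissible loop in $\Omega$ from $x$ through $x_n$ of duration $2^{1-n}$. Running through these loops in turn, we obtain an admissible curve $\xi:[0,T]\to\Omega$ with $\xi(T)=x$ for which $u\circ\xi$ is not USC at $T$. The LSC case follows by changing sign.
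\end{proof}

The s- and Monge notions are understood in each component $Y$, on the $\tilde d$-open set $\Omega\cap Y$. By \eqref{access}, this set is never all of $Y$.

\subsection{Comparison and uniqueness}
A comparison principle for the curve-based notions is given in \cite[Theorem 3.1]{GHN}. By Theorem~\ref{thm lsc}, it cannot simply be transferred to semicontinuous s-supersolutions. We use Lemma~\ref{lem continuation}(i) instead. In contrast with \cite[Theorem 5.3]{GaS} and \cite[Theorem 4.2]{LShZ}, the set $\Omega$ may be unbounded and the boundary inequality need not be uniform.

\begin{prop}[Comparison principle]\label{prop comparison}
Let $f$ be arcwise continuous with $\inf_\Omega f>0$. Let $u$ be an arcwise USC subsolution and $v$ an arcwise LSC supersolution of \eqref{eik}, each in any of the three senses. If $v$ is bounded from below and
\[
\limsup_{t\to T-}(u-v)(\xi(t))\leq0\quad\text{for every exit curve $\xi:[0,T]\to\X$ of $\Omega$,}
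\]
then $u\leq v$ in $\Omega$.
\end{prop}

\begin{proof}
Fix $x\in\Omega$ and work in its component. By Lemma~\ref{lem intrinsic} and Theorems~\ref{thm main} and \ref{thm lsc}, $u$ satisfies \eqref{upper gradient} and $|\nabla^-v|\geq f$. For $\lambda\in(0,1)$, apply Lemma~\ref{lem continuation}(i) to $v$ with $g=\lambda f$. We get an exit curve $\xi$ from $x$ and times $t_n\to T-$ with $\lambda\int_0^{t_n}f(\xi(s))\,ds\leq v(x)-v(\xi(t_n))$. Therefore
\begin{equation}\label{almost optimal}
v(\xi(t_n))+\int_0^{t_n}f(\xi(s))\,ds\leq v(x)+\Big(\frac1\lambda-1\Big)\Big(v(x)-\inf_\Omega v\Big).
\end{equation}
Together with \eqref{upper gradient}, this yields
\[
u(x)-v(x)\leq(u-v)(\xi(t_n))+\Big(\frac1\lambda-1\Big)\Big(v(x)-\inf_\Omega v\Big).
\]
Let $n\to\infty$ and then $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm dirichlet}]
By Lemma~\ref{lem intrinsic}, the functions $u$ and $f$ are $\tilde d$-continuous, and the notion of c-solution is the same for $d$ and $\tilde d$. The equivalence follows from Theorem~\ref{thm main} in each component. The inequality $\leq$ in \eqref{value} follows from \eqref{upper gradient} and \eqref{bc}. For the reverse inequality, take $v=u$ in \eqref{almost optimal}, let $n\to\infty$ using \eqref{bc}, and then let $\lambda\to1$.
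\end{proof}

\section{General Hamilton-Jacobi equations}\label{sec:general}

We return to a complete length space.

\subsection{Pointwise characterization}
Let $\Lip(u;A)$ be the Lipschitz constant of $u$ on a set $A$, and put
\[
L_u(x)=\lim_{r\to0}\Lip(u;B_r(x))\in[0,\infty].
\]
Then $|\nabla^-u|\leq|\nabla u|\leq L_u$. The main step is an intermediate value property for the slopes of lower tests. We touch $u$ from below by a cone of slope $c$. The condition $c<L_u(x_0)$ keeps the contact point away from the vertex, and the condition $c>|\nabla^-u|(x_0)$ keeps it close to $x_0$.

\begin{prop}[Intermediate slopes]\label{prop intermediate}
Let $u$ be LSC in $\Omega$ and let $|\nabla^-u|(x_0)<c<L_u(x_0)$. Then there are points $x_n\to x_0$ with $u(x_n)\to u(x_0)$ such that, for large $n$, $u$ has a lower test of type $(c,1/n)$ at $x_n$.
\end{prop}

\begin{proof}
Choose $c'$ with $|\nabla^-u|(x_0)<c'<c$, and $r>0$ such that
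\begin{equation}\label{cone}
u\geq u(x_0)-c'd(\cdot,x_0)\quad\text{on }\ol B_r(x_0)\subset\Omega.
\end{equation}
Since $c<L_u(x_0)$, there are $y_n,z_n\in B_r(x_0)$ converging to $x_0$ such that
\[
u(z_n)+c\,d(z_n,y_n)<u(y_n).
\]
Apply Ekeland's principle to $\Phi_n=u+c\,d(\cdot,y_n)$ on $\ol B_r(x_0)$, starting from whichever of $z_n$ and $x_0$ gives the smaller value. We obtain a point $x_n$ at which $\Phi_n+\frac1nd(\cdot,x_n)$ is minimal and which satisfies
\[
\Phi_n(x_n)\leq\min\{\Phi_n(z_n),\Phi_n(x_0)\}.
\]
As $\Phi_n(z_n)<\Phi_n(y_n)$, we have $x_n\neq y_n$. Moreover,
\begin{equation}\label{below x0}
u(x_n)+c\,d(x_n,y_n)\leq u(x_0)+c\,d(x_0,y_n).
\end{equation}
Combining \eqref{cone}, \eqref{below x0} and the triangle inequality, we get
\[
(c-c')\,d(x_n,x_0)\leq2c\,d(x_0,y_n).
\]
Thus $x_n\to x_0$, and $u(x_n)\to u(x_0)$ by \eqref{cone} and \eqref{below x0}. For large $n$, the point $x_n$ lies in $B_r(x_0)$. By Lemma~\ref{lem radial}, the function $-c\,d(\cdot,y_n)$ agrees near $x_n$ with some $\psi_1\in\ol{\mathcal C}(\Omega)$ whose slope at $x_n$ is $c$. Together with $\psi_2=-\frac1nd(\cdot,x_n)$, this gives the required test.
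\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm pointwise}]
Part (i) is part (ii) for the function $-u$ and the Hamiltonian $-H(x,-\rho,p)$, so we prove (ii).

Assume the pointwise condition, and suppose that $u$ has a lower test of type $(p,a)$ at $x$. By Lemma~\ref{lem contact}(ii), the number $q=\max\{|\nabla^-u|(x),p-a\}$ satisfies
\[
|q-p|\leq a,\qquad|\nabla^-u|(x)\leq q\leq|\nabla u|(x).
\]
Hence $H(x,u(x),q)\geq0$, and $u$ is an s-supersolution.

Conversely, let $u$ be an s-supersolution. Fix $x_0\in\Omega$ with $m=|\nabla^-u|(x_0)<\infty$, since there is nothing to prove at other points. We show the stronger statement
\begin{equation}\label{strong}
H(x_0,u(x_0),c)\geq0\quad\text{for all $c\in\R$ with }m\leq c\leq L_u(x_0).
\end{equation}
If $m<c<L_u(x_0)$, Proposition~\ref{prop intermediate} gives numbers $q_n\to c$ with $H(x_n,u(x_n),q_n)\geq0$, and we pass to the limit. By the continuity of $H$, this proves \eqref{strong} whenever $m<L_u(x_0)$.

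It remains to consider the case $m=L_u(x_0)$, in which $u$ is Lipschitz near $x_0$. If $m=0$, then $u$ has lower tests of type $(0,1/n)$ at $x_0$ by Lemma~\ref{lem contact}(iii). If $m>0$ and $n$ is large, then $u$ is not $(m-1/n)$-Lipschitz in $B_{1/n}(x_0)$. Lemmas~\ref{lem steep} and \ref{lem contact}(ii) then give a lower test of type $(p_n,1/n)$ at a point of $B_{4/n}(x_0)$, with
\[
m-\frac1n\leq p_n\leq\Lip(u;B_{4/n}(x_0))+\frac1n.
\]
Hence $p_n\to m$. In both cases, letting $n\to\infty$ in the supersolution inequality yields $H(x_0,u(x_0),m)\geq0$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm pointwise} shows that, for any continuous $H$, a locally Lipschitz s-solution satisfies $H(x,u(x),|\nabla u|(x))=0$ and $H(x,u(x),|\nabla^-u|(x))\geq0$ at every point.
\end{rmk}

\subsection{Equivalence with Monge solutions}

\begin{proof}[Proof of Theorem~\ref{thm general}]
(i) Let $u\in\lipl(\Omega)$ and $x\in\Omega$, and write $h=H(x,u(x),\cdot)$. Condition (H1) says that $h\leq0$ to the left of any zero of $h$, and that $h=0$ between any two zeros.

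If $u$ is an s-solution, then $h(|\nabla u|(x))=0$ and $h(|\nabla^-u|(x))\geq0$ by Theorem~\ref{thm pointwise}. Since $|\nabla^-u|\leq|\nabla u|$, it follows that $h(|\nabla^-u|(x))=0$.

Conversely, let $u$ be a Monge solution. Then $|\nabla^-u|(x)$ is a zero of $h$. By the continuity of $H$ and $u$, so is the finite number $m^*=|\nabla^-u|^*(x)$. For every $\eta>0$, the function $u$ is a Monge subsolution of $|\nabla u|=m^*+\eta$ near $x$, so Proposition~\ref{prop sub} gives $|\nabla u|(x)\leq m^*$. Therefore $h=0$ on $[|\nabla^-u|(x),|\nabla u|(x)]$ and $h\leq0$ on $[0,|\nabla u|(x)]$. By Theorem~\ref{thm pointwise}, $u$ is an s-solution.

(ii) Let $u$ be an s-solution and $x_0\in\Omega$. By (H2) and the continuity of $u$, there are $r,R>0$ such that $u$ is bounded in $B_{4r}(x_0)\subset\Omega$ and $H(x,u(x),q)\neq0$ for all $(x,q)\in B_{4r}(x_0)\times[R,\infty)$. Balls in a length space are connected, so $H(x,u(x),q)$ has a constant sign on this set. Suppose that $u$ is not $(R+1)$-Lipschitz in $B_r(x_0)$. By Lemma~\ref{lem steep}, it has both an upper and a lower test at points of $B_{4r}(x_0)$, each of some type $(p,1)$ with $p\geq R+1$. The first forces the sign to be negative and the second forces it to be positive, a contradiction.

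(iii) Write $Z=\{H=0\}$. If $b\in Z$, then $-b|x|$ is a Monge solution in $\R$ and hence an s-solution. Theorem~\ref{thm pointwise}(i) at $x=0$ gives $H\leq0$ on $[0,b]$. If $a,b\in Z$ and $a<b$, then $\max\{ax,bx\}$ is a Monge solution, and Theorem~\ref{thm pointwise}(ii) at $x=0$ gives $H\geq0$ on $[a,b]$. This proves (H1).

If (H2) fails, then $Z=[a,\infty)$ for some $a\geq0$. Consider $u(x)=ax+x^{1/3}$. At $x\neq0$ its three slopes are equal and belong to $Z$, while at $x=0$ they are all infinite. By Theorem~\ref{thm pointwise}, $u$ is an s-solution. It is not a Monge solution, which contradicts the assumption.
\end{proof}

\end{document}
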